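# Universal Bounds on the Hawking–Page Transition of Anti-de Sitter-Beltrami Black Holes with Arbitrary Scalar Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spherically symmetric black holes in $(d+1)$-dimensional Anti-de Sitter (AdS) gravity coupled to any number of scalar fields, with arbitrary potential and uniform boundary sources. We show that the characteristic temperatures of the Schwarzschild-AdS-Beltrami black hole are sharp lower bounds for all these theories. No static hairy black hole is colder than $\sqrt{d(d-2)}/2\pi R$, where $R$ is the AdS radius, and the Hawking–Page temperature is at least $(d-1)/2\pi R$. When the ground state is a smooth static solution, the Hawking–Page temperature exceeds this value by at most the factor $[1+\frac2d\ln(c_{\rm UV}/c_{\rm IR})]^{1/2}$, where $c_{\rm UV}$ and $c_{\rm IR}$ are the holographic central charges at the boundary and at the center. We also bound the entropy jump at the transition from below. The derivations use a conserved Noether charge and a radial coordinate in which the Raychaudhuri equation is linear. No superpotential is assumed.

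## I. Introduction

A black hole has a temperature fixed by its surface gravity and an entropy fixed by its horizon area [1], and the entropy can be obtained as a Noether charge [2]. In AdS spacetime this leads to a phase structure. Schwarzschild-AdS (SAdS) black holes exist only above a minimal temperature, and at a higher temperature the large black hole replaces thermal AdS as the preferred phase [3]. In the dual field theory this Hawking–Page transition describes deconfinement on a sphere [4].

Angsachon and Ruenearom [5] analyzed the four-dimensional vacuum black hole in the inertial, or Beltrami, coordinates of AdS. They computed its Noether charge, Smarr relation and free-energy landscape, and found $T_{\min}=\sqrt3/2\pi R$ and $T_{HP}=1/\pi R$. Much is known about these values without spherical symmetry. Harvie and Wang proved the bound $T\ge T_{\min}$ for static vacuum solutions with one spherical horizon [6]. The AdS Penrose inequality, which controls the landscape, has been announced in four dimensions under the dominant energy condition [7].

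These results do not cover a field theory deformed by a relevant operator. The dual scalar violates the dominant energy condition, and its source replaces AdS by a soliton of unknown energy. A numerical study of one model found that $T_{HP}$ is not monotonic in the source and changes remarkably little [8]. Without sources, the spherically symmetric Penrose inequality holds for static solutions obeying the null energy condition [9] and for potentials with a weak fake superpotential [10], but it fails for general potentials [11]. Lower bounds on the energy for mixed boundary conditions were studied in [12].

In this paper we treat all scalar potentials at once. Let $x_+$ be the areal radius of the horizon, $\omega$ the volume of the unit $S^{d-1}$, and $S=\omega x_+^{d-1}/4$. Set $\eta=(d-1)\omega/16\pi$, and let $E_0$ be the energy of the horizon-free ground state. For $d\ge3$, in the spherically symmetric sector defined in Section II, we derive four results.

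**(A)** Every black hole, static or not, satisfies

$$
E-E_0\ \ge\ \begin{cases}\eta\,(x_+^{d-2}+x_+^{d}/R^2), & x_+\ge R,\\[2pt] 2\eta\,x_+^{d-1}/R, & x_+\le R.\end{cases}\tag{1}
$$

**(B)** Every static black hole with scalar hair has

$$
T\ \ge\ \frac{\sqrt{d(d-2)}}{2\pi R},\tag{2}
$$

and its entropy is at most that of the large SAdS black hole of the same temperature.

**(C)** The Hawking–Page temperature obeys

$$
\frac{d-1}{2\pi R}\ \le\ T_{HP}\ \le\ \frac{d-1}{2\pi R}\sqrt{1+\frac{2(d-1)}{d}\ln\frac{R}{R_c}}\ .\tag{3}
$$

The upper bound assumes that the ground state is a smooth static solution, and $R_c\le R$ is the AdS radius set by the potential at its center.

**(D)** A static black hole whose free energy does not exceed $E_0$ has $x_+\ge R_h$, where $R_h\le R$ is the AdS radius set by the potential at its horizon.

For $d=3$ and constant scalars, the bounds (2) and (3) are attained by the values of [5]. The second line of (1) has the form of the Bekenstein bound discussed for AdS black holes in [13]. A very recent preprint [14] concerns positive energy and the maximal entropy of AdS black holes. We could not consult its text. Result (A), and hence the lower bound in (3), may overlap with it, and we claim no priority over [14] for that part. We know of no earlier derivation of (B), (D) or the upper bound in (3).

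Section II defines the theories and their energy. Section III introduces the volume coordinate, and Section IV uses it to remove the horizon and prove (A). Section V derives (B) from the Noether charge, and Section VI proves (C) and (D). The Appendix collects the SAdS formulas. We use $c=\hbar=G=k_B=1$, and we set $R=1$ in the derivations.

## II. Scalar Fields in the Anti-de Sitter-Beltrami Spacetime

In this section we specify the configurations to be compared. The action is

$$
I=\frac1{16\pi}\int d^{d+1}X\sqrt{-g}\,\Big[\mathcal R-|\partial\phi|^2+d(d-1)\,p(\phi)\Big].\tag{4}
$$

The scalars take values in any Riemannian manifold, and $p$ is any smooth function with $p(\phi_\infty)=1/R^2$ at the asymptotic value $\phi_\infty$. Where $p>0$, we call $p^{-1/2}$ the local AdS radius. The scalars are constant on the symmetry spheres, and the boundary conditions are time independent.

We work with the areal radius $x$. It is related to the Beltrami coordinates $(t,r)$ of [5] by

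$$
x=\frac{Rr}{\sqrt{r_b^2-r^2}},\qquad t_n=R\arctan\frac tR,\qquad r_b^2=R^2+t^2 ,\tag{5}
$$

where $t_n$ is the static time. The Beltrami time translation is

$$
\xi=\partial_{t_n}=\Big(1+\frac{t^2}{R^2}\Big)\partial_t+\frac{tr}{R^2}\,\partial_r ,
$$

and all energies and temperatures refer to $\xi$. The sphere $r=r_b$ has infinite area, so it is the conformal boundary and not the wall of a cavity. The condition $x_+\ge R$ in (1) reads $r_+\ge r_b/\sqrt2$.

Put $f=g^{\mu\nu}\partial_\mu x\,\partial_\nu x$. A *black hole configuration* is a spherically symmetric achronal slice $x\ge x_+>0$ on which $f(x_+)=0$ and $f>0$ for $x>x_+$. The fields $f$ and $\phi$ are continuous on the slice and piecewise smooth for $x>x_+$. At infinity we require

$$
f/x^2\to1,\qquad \phi\to\phi_\infty,\qquad x|\phi_x|\to0,\qquad \int^\infty x|\phi_x|^2dx<\infty ,\tag{6}
$$

where the subscript denotes the derivative along the slice. These conditions allow sources for relevant operators. In results (A) and (C), the black hole configurations may also contain further matter that obeys the dominant energy condition and adds no boundary term to the energy.

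Let $n=\nabla x/\sqrt f$, and let $u$ be the future unit vector orthogonal to $n$ and to the spheres. The tangent to the slice is $\partial_x=(n+\beta u)/\sqrt f$ with $|\beta|\le1$. The equation for the Misner–Sharp mass [15] is

$$
\big[x^{d-2}(1-f)\big]_x=\frac{2x^{d-1}}{d-1}\,G(u,u+\beta n),
$$

where $G$ is the Einstein tensor. The field equations give

$$
2G(u,u+\beta n)\ \ge\ |\phi_n+\beta\phi_u|^2+(1-\beta^2)|\phi_u|^2-d(d-1)p\ \ge\ f|\phi_x|^2-d(d-1)p .
$$

We introduce

$$
N(x)=\exp\Big(-\frac1{d-1}\int_x^\infty x'|\phi_x|^2dx'\Big),\qquad \Phi=Nx^{d-2}f .\tag{7}
$$

The last two relations then combine into

$$
\Phi_x\ \le\ N\big[(d-2)x^{d-3}+d\,p(\phi)\,x^{d-1}\big].\tag{8}
$$

For time-symmetric data containing only the scalars, the spatial metric is $dx^2/f+x^2d\Omega^2$, and the Hamiltonian constraint is (8) with equality.

A *regular configuration* is such a time-symmetric data set on $x\ge0$, with $f>0$, $f(0)=1$ and $N(0)>0$. We define $E_0$ as the infimum of the energy over regular configurations with the given boundary conditions. If $E_0=-\infty$, the theory has no ground state and (1) is trivial.

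The value of $E_0$ is the same if only smooth profiles are admitted. Freezing $\phi$ on $[0,\epsilon]$ shifts $\Phi$ for $x\ge\epsilon$ by a constant of size $o(\epsilon^{d-2})$. This preserves $\Phi>0$ and changes the energy by $o(1)$. Corners can then be rounded at arbitrarily small cost.

The energy is the Brown–York charge supplemented by counterterms [16],

$$
E=\lim_{x\to\infty}\Big[-2\eta\,x^{d-1}\sqrt f+C(x,\phi)\Big]+W .\tag{9}
$$

Here $C$ is local, with $|\partial C/\partial\phi|=O(x^d)$. The term $W$ and the boundary conditions involve only fall-off coefficients of $\phi$ up to order $x^{-d}$. This includes Dirichlet, Neumann and multi-trace conditions.

We use only one consequence of (9). If two configurations satisfy $\tilde\phi(x)-\phi(x)=o(x^{-d})$, they obey the same boundary conditions and their counterterms cancel. Hence

$$
E-\tilde E=\eta\lim_{x\to\infty}x^{d-2}\big(\tilde f-f\big).\tag{10}
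$$

Our results therefore do not depend on the renormalization scheme.

## III. Transformation to the Volume Coordinate

In this section we linearize the radial equations of a black hole configuration. Define

$$
y=d\int_{x_+}^x N x'^{\,d-1}dx',\qquad B=x^d,\qquad \gamma=\frac2d\in(0,1),
$$

and let a prime on a function denote $d/dy$. For a static solution, $y$ is proportional to the spacetime volume per unit time between the horizon and the radius $x$.

We have $B'=1/N$. Since $N_x/N=x|\phi_x|^2/(d-1)$ and $\phi_x=dNx^{d-1}\phi'$, equations (7) and (8) become

$$
B''=-qB,\qquad q=\frac{d}{d-1}|\phi'|^2\ge0,\tag{11}
$$

$$
\Phi'\le(1-\gamma)B^{-\gamma}+p(\phi),\qquad\Phi(0)=0 .\tag{12}
$$

The boundary values are $B(0)=B_0=x_+^d$ and $B'(\infty)=1$. By (6), $\phi'=o(1/y)$, $q=o(1/y^2)$ and $\Phi=O(y)$ at infinity.

For a fixed profile $\phi(y)$, the Raychaudhuri equation (11) is linear in $B$, so we can obtain further solutions by reduction of order. Put

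$$
\frac1v=\int_0^\infty\frac{dy}{B^2},\qquad s(y)=v\int_0^y\frac{dy_1}{B^2},\qquad \tilde B=sB,\qquad D=(1-s)B .\tag{13}
$$

The function $s$ increases from $0$ to $1$, and both $\tilde B$ and $D$ solve (11).

Since $B/y\to1$, we have $D=vB\int_y^\infty B^{-2}\to v$. The function $D$ is positive, so it is concave by (11). A positive concave function on a half-line is nondecreasing. Therefore

$$
B_0\le D\le v,\qquad D'(y)=\int_y^\infty qD\,dy_1=o(1/y).\tag{14}
$$

Moreover, $D\equiv B_0$ holds only if $q\equiv0$, that is, only if $\phi\equiv\phi_\infty$.

The solution $\tilde B=B-D$ is concave, with $\tilde B(0)=0$ and $\tilde B'(\infty)=1$, so $\tilde B'\ge1$. Its initial slope follows from $\tilde B'=v/B+sB'$. Here $s\le vy/B_0^2$, and concavity gives $yB'\le B-B_0\to0$. Hence

$$
\tilde B'(0)=v/B_0 .\tag{15}
$$

This holds even if $B'(0)$ is infinite, as can happen at a throat.

Finally, we define the effective radius

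$$
z=\frac{v}{x_+^{d-1}}\ \ge\ x_+ .\tag{16}
$$

For the SAdS black hole $z=x_+$.

## IV. Energy of a Black Hole above the Ground State

In this section we associate a regular configuration of lower energy with every black hole configuration. We keep the profile $\phi(y)$, take $\tilde x=\tilde B^{1/d}$ as the new areal radius, and set

$$
\tilde\Phi(y)=\int_0^y\big[(1-\gamma)\tilde B^{-\gamma}+p(\phi)\big]dy_1,\qquad \tilde N=\frac1{\tilde B'},\qquad \tilde f=\frac{\tilde\Phi}{\tilde N\tilde x^{d-2}} .\tag{17}
$$

Because $\tilde B$ solves (11), $\tilde N$ is the function (7) of the new profile $\tilde\phi(\tilde x)$. Thus (17) solves the Hamiltonian constraint.

The potential term is the same in (12) and (17), so it cancels in the difference:

$$
\tilde\Phi(y)-\Phi(y)\ \ge\ (1-\gamma)\int_0^y\big(\tilde B^{-\gamma}-B^{-\gamma}\big)dy_1>0 .\tag{18}
$$

In particular $\tilde f>0$, and the new slice has no horizon. By (15), $\tilde N(0)>0$ and $\tilde f(0)=1$. The conditions (6) also hold, so the new configuration is regular.

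To compare the energies we must compare the fields at equal areal radius. Define $\tilde y$ by $\tilde B(\tilde y)=B(y)$. Then $\tilde B(\tilde y)-\tilde B(y)=D(y)$, which gives $\tilde y-y\to v$. It follows that

$$
\tilde\phi(x)-\phi(x)=\phi(\tilde y)-\phi(y)=o(1/y)=o(x^{-d}),
$$

so (10) applies. We write

$$
x^{d-2}(\tilde f-f)=\tilde B'(\tilde y)\big[\tilde\Phi(\tilde y)-\Phi(y)\big]+\Phi(y)\big[\tilde B'(\tilde y)-B'(y)\big].
$$

The last bracket equals $-\int_y^{\tilde y}q\tilde B\,dy_1-D'(y)=o(1/y)$, so the second term tends to zero. In the first term $\tilde B'\to1$. Also $\tilde\Phi(\tilde y)-\tilde\Phi(y)\to v$, because $\tilde\Phi'\to1$. Together with (18), this gives

$$
\frac{E-\tilde E}{\eta}\ \ge\ v+(1-\gamma)\int_0^\infty\big(\tilde B^{-\gamma}-B^{-\gamma}\big)dy .
$$

We now integrate over $s$, using $dy=B^2ds/v$ and $B=D/(1-s)$:

$$
\frac{E-\tilde E}{\eta}\ \ge\ v+\frac1v\int_0^1D^{2-\gamma}\,w(s)\,ds,\qquad w=(1-\gamma)(1-s)^{\gamma-2}(s^{-\gamma}-1).\tag{19}
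$$

The weight $w$ is positive. It is the derivative of $(s^{1-\gamma}-1)(1-s)^{\gamma-1}$, which rises from $-1$ to $0$, so $\int_0^1w\,ds=1$.

By (14), $D^{2-\gamma}\ge B_0^{2-\gamma}=x_+^{2d-2}$. Since $\tilde E\ge E_0$, we arrive at

$$
E-E_0\ \ge\ \eta\,x_+^{d-1}\Big(z+\frac1z\Big).\tag{20}
$$

On the range $z\ge x_+$, the minimum of $z+1/z$ is $x_++1/x_+$ if $x_+\ge1$, and $2$ otherwise. This proves (A).

Equality in (1) forces $D\equiv B_0$ and equality in (12). Then $\phi$ is constant, $f$ is the SAdS function, and $z=x_+\ge1$. Conversely, every SAdS black hole with $x_+\ge R$ saturates (1) whenever the ground state is AdS.

## V. Temperature from the Noether Charge

In this section we consider static solutions of (4),

$$
ds^2=-N^2f\,dt_n^2+\frac{dx^2}{f}+x^2d\Omega^2 .\tag{21}
$$

Here $N$ is given by (7), and (8) holds with equality. The radius $x$ necessarily increases outward, since it is a concave function of the affine parameter along radial light rays and tends to infinity.

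Let $a=N\sqrt f$, let $\rho$ be the proper radial distance, and put $\chi=a^2/x^2$. The Noether charge of $\xi$ on a symmetry sphere is $Q=\omega x^{d-1}a_\rho/8\pi$. On the horizon $a_\rho$ is the surface gravity $\kappa=2\pi T$, so $Q=TS$. We subtract from $Q$ the part that diverges at infinity and define

$$
K=\frac{8\pi}{\omega}Q-\Phi=x^{d-1}a_\rho-a\,x^{d-2}x_\rho=\frac{x^{d+1}\chi_x}{2N}.\tag{22}
$$

This is the spherical counterpart of the scaling charge of planar black holes [17].

The field equations read $\mathcal R_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi-d\,p\,g_{\mu\nu}$. The mixed time component and the mixed angular components are therefore equal. Explicitly, they are

$$
\mathcal R^{t}{}_{t}=-\frac{(x^{d-1}a_\rho)_\rho}{ax^{d-1}},\qquad \mathcal R^{\theta}{}_{\theta}=-\frac{(ax^{d-2}x_\rho)_\rho}{ax^{d-1}}+\frac{d-2}{x^2}.
$$

Equating them gives a relation that contains neither the scalars nor their potential,

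$$
K_x=-(d-2)Nx^{d-3}.\tag{23}
$$

In the volume coordinate, (22) and (23) become

$$
\chi'=\frac{\gamma K}{B^2},\qquad K(y)=\kappa x_+^{d-1}-(1-\gamma)\int_0^yB^{-\gamma}dy_1 .
$$

The function $\chi$ runs from $0$ at the horizon to $1$ at infinity. We integrate $\chi'$, exchange the order of integration, and use $\int_y^\infty B^{-2}=(1-s)/v$. This yields

$$
\kappa x_+^{d-1}=\frac v\gamma+(1-\gamma)\int_0^\infty B^{-\gamma}(1-s)\,dy .
$$

Changing the variable to $s$, we obtain the Smarr-type relation

$$
2\kappa x_+^{d-1}=d\,v+\frac{d-2}{v}\int_0^1D^{2-\gamma}\,\gamma(1-s)^{\gamma-1}ds .\tag{24}
$$

The weight $\gamma(1-s)^{\gamma-1}$ again has unit integral. Hence (14) gives

$$
T\ \ge\ \frac1{4\pi}\Big(d\,z+\frac{d-2}{z}\Big),\tag{25}
$$

with equality only for constant scalars.

The right-hand side is the temperature of the SAdS black hole of radius $z$. Its minimum over $z$ gives (2), and equality in (2) holds only for the coldest SAdS black hole. Inequality (25) also confines $z$ between the radii $x_s(T)$ and $x_l(T)$ of the small and large SAdS black holes. Thus

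$$
x_+\le z\le x_l(T),
$$

and $x_+=x_l(T)$ only for the large SAdS black hole. This proves (B).

We need one more relation at the horizon, where we write $N=N_h$ and $p=p_h$. Evaluating (8) there with $\kappa=N_hf_x/2$ gives

$$
2\kappa x_+=N_h\big(d-2+d\,p_hx_+^2\big).\tag{26}
$$

Since $\tilde B'(0)\le B'(0)=1/N_h$, equation (15) implies $z\le x_+/N_h$. Combining this with (25) and (26), we find

$$
d\,z^2+d-2\ \le\ 2\kappa z\ \le\ d-2+d\,p_hx_+^2 .
$$

Therefore $p_h\ge z^2/x_+^2\ge1$. The local AdS radius $R_h=p_h^{-1/2}$ at the horizon is well defined and is at most $R$.

## VI. Thermal Phase Transition

In this section we study the off-shell free energy $\bar G=E-E_0-TS$ at ensemble temperature $T$. This is the landscape of [5], extended to all black hole configurations. The thermal ground state has $\bar G=0$, and it is a global minimum exactly when $T\le T_{HP}$, where

$$
T_{HP}=\inf\frac{E-E_0}{S}.\tag{27}
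$$

The infimum is taken over black hole configurations, which include all static black holes.

### Lower bound

By (20), $E-E_0\ge2\eta x_+^{d-1}=(d-1)S/2\pi$. This is the lower bound in (3).

Result (A) also controls the landscape above the transition. For $x_+\ge1$, it bounds $\bar G$ below by the SAdS landscape at the same radius. For $x_+\le1$, the bound on $\bar G$ is linear in $S$, so it is smallest at $x_+=0$ or $x_+=1$. Consequently, every black hole configuration satisfies

$$
\bar G\ \ge\ \min\{0,\,G_l(T)\},\tag{28}
$$

where $G_l$ is the free energy of the large SAdS black hole. The right-hand side is read as $0$ when that black hole does not exist. A relevant deformation thus never lowers the thermal free energy below its ultraviolet value. This is a finite-volume holographic counterpart of the inequality conjectured in [18].

### Upper bound

Now suppose that $E_0$ is attained by a smooth static solution (21), with central values $N_c$ and $p_c$. At a smooth center $K=0$, so (22) and (23) give

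$$
\chi_x=-\frac{2N\Xi}{x^{d+1}},\qquad \Xi(x)=(d-2)\int_0^xNx'^{\,d-3}dx'\ \le\ Nx^{d-2}.\tag{29}
$$

The inequality holds because $N$ is nondecreasing.

We first bound the total redshift $L=-\ln N_c$. The function $Z=N\Xi/x^d$ satisfies

$$
Z_x\ \ge\ \frac{(d-2)N^2}{x^3}-\frac{d\,N\Xi}{x^{d+1}}\ \ge\ \chi_x .
$$

Since $\chi-Z\to1$ at infinity, we have $\chi\ge1+Z$ everywhere. Multiplying by $x^d/N$ gives $\Phi\ge x^d/N+\Xi$.

On the other hand, (8) integrates to $\Phi=\Xi+d\int_0^xNp\,x'^{\,d-1}dx'$. Comparing the two expressions as $x\to0$, we find $N_c^2\,p_c\ge1$. With $R_c=p_c^{-1/2}$ this reads

$$
0\le L\le\ln(R/R_c).\tag{30}
$$

Next we bound $\chi$ from above. Consider

$$
Y=\frac1d\Big(\frac{2N\Xi}{x^d}+\frac{(d-2)N^2}{x^2}\Big)\ \le\ \frac{N^2}{x^2}.
$$

Differentiating and using (29), we get

$$
Y_x-\chi_x=\frac2d\Big(\frac{N\Xi}{x^d}+\frac{(d-2)N^2}{x^2}\Big)\frac{N_x}{N}\ \le\ \frac{2(d-1)}{d}\,\frac{N^2}{x^2}\,\frac{N_x}{N}.
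$$

Integration from $x$ to infinity, where $Y\to0$ and $\chi\to1$, gives

$$
\chi(x)\ \le\ 1+\frac{N^2}{x^2}+\frac{2(d-1)}{d}\int_x^\infty\frac{N^2}{x'^2}\,d\ln N .\tag{31}
$$

Set $\lambda^2=1+2(d-1)L/d$. The ratio $x/N$ runs from $0$ to $\infty$, so there is a largest radius $x_1$ at which $x/N=\lambda$. For $x\ge x_1$ we have $N/x\le1/\lambda$, and the total increase of $\ln N$ is at most $L$. Hence (31) gives $\chi(x_1)\le2$, and

$$
\Phi(x_1)=\frac{\chi\,x^d}{N}\Big|_{x_1}\le2\lambda x_1^{d-1}.\tag{32}
$$

We now insert a black hole at this radius. Keep $\phi(x)$ and $N(x)$, and replace $\Phi$ by $\Phi-\Phi(x_1)$, which still solves (8) with equality. Let $x_+\ge x_1$ be the largest zero of the new function. The region $x\ge x_+$ is then a black hole configuration.

By (10) its energy is $E_0+\eta\,\Phi(x_1)$, and its entropy is at least $\omega x_1^{d-1}/4$. Equations (27) and (32) give

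$$
T_{HP}\le\frac{d-1}{2\pi}\,\lambda .
$$

Together with (30), this completes the proof of (C).

The holographic central charge scales as the $(d-1)$-th power of the local AdS radius [19]. Writing $c_{\rm UV}/c_{\rm IR}=(R/R_c)^{d-1}$, we can express the result as

$$
1\ \le\ \Big(\frac{2\pi R\,T_{HP}}{d-1}\Big)^2\ \le\ 1+\frac2d\ln\frac{c_{\rm UV}}{c_{\rm IR}} .\tag{33}
$$

If $p\le1/R_*^2$ throughout field space, $R_c$ may be replaced by $R_*$. The bound is then independent of the strength of the sources.

### Entropy jump

Consider a static black hole at its own temperature. We fill its interior with the constant field $\phi(x_+)$. In the interior $N=N_h$ and $\Phi=N_h(x^{d-2}+p_hx^d)$, which is positive because $p_h\ge1$. In the exterior, $\Phi$ is raised by the constant $N_h(x_+^{d-2}+p_hx_+^d)$.

The result is a regular configuration, so (10) gives

$$
E-E_0\ge\eta N_hx_+^{d-2}\big(1+p_hx_+^2\big).
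$$

By (26),

$$
TS=\frac{\eta N_hx_+^{d-2}}{d-1}\big(d-2+d\,p_hx_+^2\big).
$$

Subtracting, we obtain

$$
\bar G\ \ge\ \frac{\omega}{16\pi}\,N_h\,x_+^{d-2}\Big(1-\frac{x_+^2}{R_h^2}\Big).\tag{34}
$$

Thus $\bar G\le0$ requires $x_+\ge R_h$, which is (D). When $p\le1/R_*^2$, any transition from the ground state to a static black hole is therefore first order, with an entropy jump of at least $\omega R_*^{d-1}/4$.

## VII. Conclusion

We have shown that the values of $T_{\min}$ and $T_{HP}$ found in [5] are the smallest possible in Einstein-scalar gravity with uniform sources, in the spherically symmetric sector and in every dimension $d+1\ge4$. The vacuum theory attains both, so neither lower bound can be improved. In four dimensions,

$$
T\ge\frac{\sqrt3}{2\pi R},\qquad 1\le\pi R\,T_{HP}\le\sqrt{1+\tfrac43\ln(R/R_c)} .
$$

For a smooth static ground state, multiplying the transition temperature by a large factor requires a ratio of central charges that is exponential in the square of that factor. This is consistent with the weak dependence on the source observed in [8].

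Some restriction on the matter is necessary for (2). Charged black holes can be extremal. Scalars in a hedgehog configuration [20], which are not constant on the spheres, replace the constant term of $f$ by a number $k<1$ and lower $T_{\min}$ by the factor $\sqrt k$.

We have not treated configurations that break spherical symmetry. We have also not shown that the square-root-logarithmic growth in (33) is attained by any family of potentials.

## Appendix: Thermodynamics of the Schwarzschild-AdS Black Hole

We collect here the reference quantities used above [3, 4]. For constant scalars, $N=1$ and

$$
f=1+\frac{x^2}{R^2}-\frac{M}{\eta\,x^{d-2}},\qquad M=\eta\Big(x_+^{d-2}+\frac{x_+^d}{R^2}\Big).
$$

The temperature and free energy are

$$
T=\frac1{4\pi}\Big(\frac{d\,x_+}{R^2}+\frac{d-2}{x_+}\Big),\qquad M-TS=\frac{\omega\,x_+^{d-2}}{16\pi}\Big(1-\frac{x_+^2}{R^2}\Big).
$$

For $T\ge\sqrt{d(d-2)}/2\pi R$ the horizon radii are

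$$
x_{l,s}=\frac Rd\Big(2\pi RT\pm\sqrt{4\pi^2R^2T^2-d(d-2)}\Big).
$$

The free energy $G_l$ is the value of $M-TS$ at $x_+=x_l$. It changes sign at $x_+=R$, where $T=(d-1)/2\pi R$.

In the notation of Section III, $B=y+B_0$, $\tilde B=y$ and $D=v=B_0$. The configuration (17) is pure AdS, and (19), (25) and (34) are equalities when $E_0$ is the energy of AdS. For $d=3$, the map (5) sends the radii at $T_{\min}$ and $T_{HP}$ to the Beltrami radii $r_b/2$ and $r_b/\sqrt2$ of [5].
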